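\documentclass[11pt]{amsart}
\usepackage{amssymb,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{maintheorem}{Classification Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\rA}{\mathsf A}\newcommand{\rD}{\mathsf D}\newcommand{\rE}{\mathsf E}
\newcommand{\wE}{\widetilde E}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Log}{Log}\DeclareMathOperator{\Var}{Var}
\newcolumntype{L}[1]{>{\raggedright\arraybackslash}p{#1}}

\title[Log del Pezzo surfaces of index $\le 2$]
{Classification of log del Pezzo surfaces of index $\le 2$
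by anticanonical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexeev and Nikulin determined all graphs of exceptional curves on the
right resolutions of complex log del Pezzo surfaces of index $\le2$.
We give a short proof of their theorem, including the $50$ main invariants,
the $73$ extremal graphs, the rule that produces all other graphs, and the
criterion for two graphs to be isomorphic.

The curves over the points of index $2$ extend to an anticanonical cycle.
Restriction to this cycle detects the $(-2)$-curves, and Riemann--Roch then
detects the $(-1)$-curves. The proof needs no K3 surfaces, no Vinberg
algorithm, and no enumeration of special positions of blown-up points.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection{Historical remarks and earlier proofs}

All surfaces are projective and defined over $\bC$. A \emph{log del Pezzo
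surface of index $\le2$} is a normal surface $Z$ with log terminal
singularities on which $-2K_Z$ is an ample Cartier divisor. An irreducible
curve on a smooth surface is \emph{exceptional} if its square is negative.

The case of index $1$ goes back to Du Val \cite{DV}, who related the
singularities to subsystems of finite root systems. Modern foundations were
laid by Demazure \cite{Dem} and by Hidaka and Watanabe \cite{HW}.

Alexeev and Nikulin \cite{AN} found all graphs of exceptional curves in
index $\le2$. They pass to a K3 double cover and use the Torelli theorem, the
surjectivity of the period map and the classification of $2$-elementary
lattices. They then run Vinberg's algorithm on $50$ hyperbolic lattices.

Kojima \cite{Koj} treated Picard number one by another method.
Nakayama \cite{Na} gave a second complete classification in index $2$, without
K3 surfaces, and this is the work closest to ours. He encodes $Z$ by a
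``fundamental triplet'', which consists of a plane or a ruled surface, a
divisor on it and a finite subscheme of the divisor, and he classifies these
triplets. His memoir goes further than the present paper: it allows boundaries
and any characteristic, and it gives equations. Alexeev and Thompson \cite{AT}
later connected Nakayama's surfaces with non-zero reduced boundary to root
lattices and their tori.

\subsection{Log del Pezzo surfaces of index $\le2$ and anticanonical curves}

Let $M$ be the minimal resolution of $Z$, and let $E$ be the reduced curve
over the points of index $2$. In Section~\ref{sec1} we complete $E$ to a curve
$B\in|-K_M|$. It is elliptic if $E=0$ and a cycle of rational curves
otherwise. The Smooth Divisor Theorem of \cite{AN} follows by restriction
to $B$.

In Section~\ref{sec2} we show that the exceptional curves are determined by
the classes of $K_M$ and of the components of $E$, together with a
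homomorphism from a finite root system to $\Pic^0B$. Every homomorphism
occurs. This is the main simplification: we never have to ask which blown-up
points coincide or lie on a common curve. The two remaining problems, one about
classes and one about finite root systems, are solved in Section~\ref{sec3}.
Section~\ref{sec4} assembles the theorem.

Several ideas are borrowed. The contraction in Proposition~\ref{models} is
Nakayama's reduction. The homomorphism to $\Pic^0B$, its relation to
$(-2)$-curves, and its variation with the blown-up points come from Looijenga
\cite{Lo}, M\'erindol \cite{Me}, Gross, Hacking and Keel \cite{GHK} and
Friedman \cite{Fr}; we prove what we need. The existence of a log canonical
anticanonical curve is known for all del Pezzo surfaces with T-singularities
\cite{Pr}. The standard Lemma~\ref{basic}, the last step of
Theorem~\ref{rootinv} and the proof of part (E) below are close to arguments
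in \cite{AN}. No result of \cite{AN} or \cite{Na} is assumed.

\subsection{Statement of the classification}\label{statement}

On $M$, a point of index $2$ gives a chain of $n$ rational curves, called a
$K_n$-chain. Their squares are $(-4)$ if $n=1$ and $(-3,-2,\dots,-2,-3)$ if
$n\ge2$. Write $E=E_1+\dots+E_k$. The \emph{right resolution} $Y$ of $Z$ is
the blow-up of the nodes of $E$. Let $F_j$ be the new $(-1)$-curves and
$\wE_i$ the strict transforms of the $E_i$, which are disjoint $(-4)$-curves.
We regard $\Pic M$ as a sublattice of $\Pic Y$.

The intersection graph $\Gamma(Y)$ of all exceptional curves has three parts.
The \emph{logarithmic part} is $\Log=\{\wE_i,F_j\}$. The \emph{Du Val part}
$D$ consists of the $(-2)$-curves. The remaining curves form the
\emph{varying part} $\Var$.

The \emph{main invariants} are $(k,g,\delta)$. Here $g=K_Z^2+1$. We put
$\delta=0$ if $K_Y+\sum_{i\in I}\wE_i\in2\Pic Y$ for some set $I$, and
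$\delta=1$ otherwise. The equivalent triple $(r,a,\delta)$ of \cite{AN} has
$r=\rk\Pic Y=11-g+k$ and $a=r-2k$.

By the \emph{type} of $Z$ we mean the isomorphism class of
$(\Pic M,K_M,\{E_1,\dots,E_k\})$. A \emph{marking} is an isomorphism with a
fixed representative. The type determines $\Pic Y$, the class
$L=-2K_M-E=-2K_Y-\sum\wE_i$, and the sets
\begin{align*}
R&=\{\alpha\in\Pic M:\ \alpha^2=-2,\ K_M\alpha=0,\ \alpha E_i=0
\text{ for all }i\},\\
V&=\{v\in\Pic Y:\ v^2=K_Yv=-1,\ Lv>0,\ v\gamma\ge0
\text{ for all }\gamma\in\Log\}.
\end{align*}
Since $R\subset L^\perp$ and $L^2>0$, the set $R$ is a finite root system.
Its Weyl group $W$ acts on markings and preserves $V$.

We write $[D]$ for the lattice spanned by a set $D$. Let
\[
S=\Pic Y+\sum_i\bZ\,\tfrac12\wE_i,\qquad\text{with the even form }
(x,y)=2\,xy .
\]
The \emph{root invariant} is the map $\xi:[D]/2[D]\to S^*/S$,
$\alpha\mapsto\alpha/2$, taken up to isometries of $[D]$ and of $S$.
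This is the invariant of \cite{AN}, because $S$ is the invariant lattice of the
K3 double cover. Indeed, an invariant class there contains an invariant
divisor, which is a sum of pull-backs and ramification curves.

Finally, a \emph{right DPN surface of elliptic type} is a smooth surface $Y$
with $q(Y)=0$ such that $|-2K_Y|$ has a smooth member with a component of
genus $\ge2$.

\begin{maintheorem}[Alexeev--Nikulin]\leavevmode
\begin{enumerate}
\item[(A)] The right resolution is a bijection from log del Pezzo surfaces of
index $\le2$ to right DPN surfaces of elliptic type. Its inverse contracts the
logarithmic and Du Val parts.
\item[(B)] There are exactly $50$ types, and they have distinct main
invariants. They are listed, with $R$ and $V$, in Tables~\ref{tabtypes}
and~\ref{tabV}.
\item[(C)] Fix a type. Call $\Delta\subset R$ \emph{extremal} if it is a
basis of $R$ or of a subsystem in Table~\ref{tabsub}. The Du Val parts of
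marked surfaces are exactly the subsets $D$ of extremal sets $\Delta$. The
corresponding graph $\Gamma(Y)=\Gamma_D$ has the vertices
\[
\Log\ \sqcup\ D\ \sqcup\ \{v\in V:\ v\alpha\ge0\text{ for all }\alpha\in D\}.
\]
Altogether there are $73$ extremal graphs $\Gamma_\Delta$. For each of them
$V=W_\Delta(\Var\Gamma_\Delta)$, where $W_\Delta$ is the Weyl group of
$\Delta$.
\item[(D)] Two surfaces with equal main invariants have isomorphic graphs if
and only if their root invariants are isomorphic.
\item[(E)] Suppose $\Gamma(Y)\ne\emptyset$. Let $Y'$ be a smooth rational
surface of the same Picard number as $Y$, containing smooth rational curves
with intersection graph $\Gamma(Y)$. Then $Y'$ is a right DPN surface of
elliptic type and has no further exceptional curves.
\end{enumerate}
\end{maintheorem}

We keep the numbering $N=1,\dots,50$ of \cite{AN}. Graphs are given by the
classes of their vertices instead of by drawings; see
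Section~\ref{example}. We do not revisit the applications made in \cite{AN}
to plane sextics, to dimensions of moduli and to isomorphism classes in Picard
number one.

\section{Anticanonical curves and the Smooth Divisor Theorem}\label{sec1}

\subsection{Standard results that we use}

Besides elementary surface theory we use the following facts. In them, $T$ is
a smooth surface.

\begin{enumerate}
\item[(R1)] If $A$ is a nef and big $\bQ$-divisor whose fractional part has
simple normal crossings, then $H^i(K_T+\lceil A\rceil)=0$ for $i>0$
\cite[Theorem 2.64]{KM}.

\item[(R2)] Let $A$ be a reduced simple normal crossing divisor with
$-2K_T-A$ nef and big. Then $-2K_T-A$ is the pull-back of an ample Cartier
divisor under a birational morphism to a normal surface, and the cone of curves
of $T$ is generated by finitely many curves \cite[Theorems 3.3, 3.7]{KM}.
For any $T$, the closed cone of curves is generated by its part with
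$K_T\ge0$ and by extremal rays spanned by $(-1)$-curves, by fibres of
$\bP^1$-bundle structures on $T$, or by a line if $T=\bP^2$
\cite[Theorems 1.24, 1.28]{KM}.

\item[(R3)] If $-K_T$ is nef and big, then $|-K_T|$ contains a smooth elliptic
curve. If $T$ is a blow-up of $\bP^2$ at $1,\dots,8$ points, the vectors of
square $-2$ in $K_T^\perp$ form the system $\emptyset$, $\rA_1$, $\rA_2\rA_1$,
$\rA_4$, $\rD_5$, $\rE_6$, $\rE_7$, $\rE_8$ respectively \cite{Dem,HW}.

\item[(R4)] The vectors of square $-2$ in a negative definite $ADE$ lattice
are its roots. A basis of the intersection of a root system with a subspace
extends to a basis of the system \cite{Bou}. The system $\rA_n$ has no proper
subsystem of full rank. For $\rD_5,\rE_6,\rE_7,\rE_8$ these subsystems are
the ones in Table~\ref{tabsub}, together with
\begin{equation}\label{bad}
7\rA_1\subset\rE_7,\qquad \rD_44\rA_1\subset\rE_8,\qquad 8\rA_1\subset\rE_8 .
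\end{equation}
Each is unique up to the Weyl group, and a basis is found by repeatedly
deleting a vertex from an extended Dynkin diagram \cite{BdS,Dyn}.
\end{enumerate}

\begin{lemma}\label{rational}
A smooth rational surface other than $\bF_0,\bF_2$ has a birational morphism
to $\bP^2$ or to $\bF_n$ with $n\ge3$. If its Picard number is at least $3$,
its exceptional curves generate its Picard group.
\end{lemma}

\begin{proof}
We may assume that the Picard number is at least $3$. The surface then
dominates a one-point blow-up of some $\bF_n$, which also maps to $\bF_{n+1}$
or $\bF_{n-1}$. So we may take $n$ odd, and $\bF_1$ maps to $\bP^2$. The
negative section and the components of reducible fibres generate the Picard
group.
\end{proof}

\subsection{Singularities of index 2 and the adjoint class}

Let $\pi:M\to Z$ be the minimal resolution and put $K=K_M$. The coefficients
of $\pi^*K_Z-K$ are half-integers in $[0,1)$. So this divisor is $\frac12E$
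with $E$ reduced, and $L=-2K-E=\pi^*(-2K_Z)$ is nef and big. Let $m$ be the
number of connected components of $E$, and put
\[
H=K+L=-K-E,\qquad\text{so that}\qquad L=2H+E .
\]

\begin{lemma}\label{basic}
The curve $E$ is a disjoint union of $K_n$-chains. The other curves contracted
by $\pi$ are $(-2)$-curves disjoint from $E$. The surface $M$ is rational,
$g$ is an integer $\ge2$, the class $H$ is nef, and
\begin{equation}\label{numbers}
E^2=-4m,\qquad HE=2m,\qquad H^2=g-1-m,\qquad KL=2-2g .
\end{equation}
\end{lemma}

\begin{proof}
A contracted curve $\gamma$ has $2K\gamma=-E\gamma$ and $K\gamma\ge0$. If
$\gamma\not\subset E$, both sides vanish. If $\gamma\subset E$, put
$\nu=\gamma(E-\gamma)$. Adjunction gives $\gamma^2=\nu-4+4p_a(\gamma)$, so
$p_a(\gamma)=0$ and $\nu\le2$. Then $E\gamma=2\nu-4$ and
$H\gamma=K\gamma=2-\nu$. A connected component with $\nu=2$ throughout would
have square $0$. So each component is a $K_n$-chain. The formulas
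\eqref{numbers} follow, using $L^2=4(g-1)$ and $LE=0$.

Since $\lceil L/2\rceil=-K$, (R1) gives $H^1(\cO_M)=0$. Since $KL<0$, the
plurigenera vanish, and $M$ is rational. By (R1) and Riemann--Roch,
$h^0(H)=1+L^2/4=g>1$. A curve $\gamma$ with $H\gamma<0$ therefore has
$\gamma^2<0$ and $K\gamma<-L\gamma\le0$. It is then a $(-1)$-curve with
$L\gamma=0$, which contradicts minimality.
\end{proof}

\begin{lemma}\label{converse}\leavevmode
\begin{enumerate}
\item Let $E$ be a disjoint union of $m$ $K_n$-chains on a smooth surface $M$.
Suppose that $H=-K_M-E$ is nef and $H^2+m>0$. Then $(M,E)$ arises as above
from a log del Pezzo surface of index $\le2$.
\item Let $A$ be a smooth curve, possibly empty or disconnected, on a smooth
surface $T$. Suppose that $-2K_T-A$ is nef, big and orthogonal to all
components of $A$. Then $T$ is the right resolution of such a surface.
\end{enumerate}
\end{lemma}

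\begin{proof}
In (1), the class $L=2H+E$ is orthogonal to the components of $E$, hence nef,
and $L^2=4(H^2+m)>0$. Put $(T,A)=(M,E)$ in this case. In both cases (R2)
gives $\sigma:T\to Z$ which contracts $A$, with $-2K_Z$ ample Cartier and
$K_T+\frac12A=\sigma^*K_Z$. So $Z$ is a log del Pezzo surface of index $\le2$.

In (1), a contracted curve has $K_M\gamma=H\gamma\ge0$, so $\sigma$ is minimal.

In (2), factor $T\to M$ into blow-ups, where $M$ is the minimal resolution of
$Z$. Blowing up a point of multiplicity $\nu$ on $E$ creates a curve with
coefficient $\nu/2-1$ in $\frac12A$, so $\nu=2$. By induction all centres are
nodes of $E$, and $A$ is the strict transform of $E$. As $A$ is smooth, every
node is blown up.
\end{proof}

\subsection{Five models}

Let $h$ be the class of a line on $\bP^2$. On $\bF_n$, let $f$ be a fibre and
$t$ a class with $tf=1$. The anticanonical class is then $2t+(2-t^2)f$.

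\begin{proposition}\label{models}
Suppose $E\ne0$. There is a birational morphism $M\to X$, with total
exceptional classes $e_1,\dots,e_s$, such that $H$ is pulled back from $X$ and
$E=E_X-\sum e_j$, as in one of the rows of Table~\ref{tabmodels}. In
model~{\rm(e)}, $E$ consists of two $(-4)$-curves.
\end{proposition}

\begin{table}[ht]
\caption{The five models.}\label{tabmodels}
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
 &$X$&$H$&$E_X$&$m$&$g$&$s$\\\hline
(a)&$\bP^2$&$2h$&$h$&1&6&5\\
(b)&$\bP^2$&$h$&$2h$&1&3&8\\
(c)&$\bF_n$, $t^2=4-g$&$t+(g-3)f$&$t+f$&1&$4,\dots,10$&$10-g$\\
(d)&$\bF_n$&$f$&$2t+(1-t^2)f$&1&2&8\\
(e)&$\bF_n$&$2f$&$2t-t^2f$&2&3&8\\\hline
\end{tabular}
\end{table}

\begin{proof}
Contract $(-1)$-curves orthogonal to $H$ until none is left. Then $H$
descends to a nef class on $X$; put $E_X=-K_X-H$. As $HE_X=2m>0$, the class
$K_X+H$ is not nef. It is therefore negative on one of the extremal rays in
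(R2). This ray is not spanned by a $(-1)$-curve, because $H$ is positive on
those. So either $X=\bP^2$ and $H\in\{h,2h\}$, or $X=\bF_n$ and $Hf\le1$.

Suppose $Hf=1$. Write $H=\sigma+bf$, where $\sigma$ is a section of square
$-n$ and $b\ge n$, so that $H^2=2b-n$. If $H^2=0$, then $H$ is a fibre of the
other ruling of $\bF_0$, and we pass to that ruling. If $H^2=1$, then $\sigma$
is a $(-1)$-curve orthogonal to $H$, which is excluded. Otherwise
$t=H-(H^2-1)f$ gives model (c).

Suppose $Hf=0$. Then $Ef=2$, and $HE=2m$ gives $H=mf$. An end component of a
chain has $H$-degree $1$, or $2$ if it is a $(-4)$-curve. This degree is
divisible by $m$, which gives (d) and (e).

In all cases $m$ and $g$ follow from \eqref{numbers}, and $s=E_X^2+4m$.
\end{proof}

A nef class on $\bP^2$ or $\bF_n$ is free. So for $E\ne0$ a general member of
$|H|$, again denoted $H$, is a smooth rational curve, or two disjoint ones in
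model (e). It is transversal to $E$. By the degrees $HE_i=2-\nu$,
\[
B=E+H\in|-K|
\]
is a cycle of rational curves. For $E=0$ let $B=H$ be a smooth elliptic curve,
by (R3). In all cases the components of $H$ have non-negative square.

\subsection{Smooth Divisor Theorem and DPN surfaces}

\begin{theorem}\label{smooth}
The system $|L|$ is free. A smooth surface is the right resolution of a log
del Pezzo surface of index $\le2$ if and only if it is a right DPN surface of
elliptic type.
\end{theorem}

\begin{proof}
Since $L=2H+E$, all base points lie on $B$. Since $H^1(L-B)=H^1(K+L)=0$, all
sections of $L|_B$ extend to $M$. If $B$ is elliptic, $L|_B$ has degree
$2g-2\ge2$ and is free. Otherwise $L$ is trivial on $E$. Each component of $H$
is a $\bP^1$ which meets $E$ in two points and has $L$-degree $\ge2$. Hence a
nowhere vanishing section on $E$ extends to $B$, and the sections that vanish
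on $E$ have no common zero on $B\setminus E$. So $|L|$ is free.

A general $C\in|L|$ is smooth, connected, of genus $g$ and disjoint from $E$.
Then $C+\sum\wE_i$ is a smooth member of $|-2K_Y|$.

Conversely, let $C+A\in|-2K_Y|$ be smooth, with $C$ irreducible of genus
$g\ge2$. Adjunction gives $C^2=4g-4>0$, and Lemma~\ref{converse}(2) applies.
\end{proof}

\section{General theory of exceptional curves}\label{sec2}

\subsection{The varying part}

\begin{proposition}\label{var}
The curves on $Y$ with $L\gamma=0$ are those of $\Log$ and $D$, and
\[
\Var=\{v\in V:\ v\alpha\ge0\text{ for all }\alpha\in D\}.
\]
Every $v\in V$ is effective and satisfies $Lv=2-v\sum\wE_i\in\{1,2\}$.
\end{proposition}

\begin{proof}
We have $-2K_Y=L+\sum\wE_i$. An exceptional curve with $L\gamma>0$ therefore
has $K_Y\gamma<0$. It is a $(-1)$-curve and lies in $V$. With
Lemma~\ref{basic}, this proves the first claim and the inclusion $\subset$.
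The same identity gives the formula for $Lv$. A class $v\in V$ is effective
because $\chi(v)=1$ and $L(K_Y-v)<0$.

Let $v\in V$ be non-negative on $D$. As $v^2<0$, some component $\gamma$ of an
effective divisor in $|v|$ has $v\gamma<0$. This curve is exceptional and lies
outside $\Log$ and $D$, so $\gamma\in V$. The effective class $x=v-\gamma$
satisfies
\[
K_Yx=0,\qquad x^2=-2-2v\gamma\ge0,\qquad Lx\le1 .
\]
If $x\ne0$, Riemann--Roch gives $h^0(K_Y+x)\ge1+x^2/2>0$. This is impossible,
since $L(K_Y+x)\le3-2g<0$. Hence $v=\gamma$.
\end{proof}

In particular the $F_j$ are the only $(-1)$-curves that meet two
$(-4)$-curves. So the three parts of $\Gamma(Y)$ can be read from the graph.

\begin{corollary}\label{generate}
If $r\ge3$, the exceptional curves generate $\Pic Y$ and the cone of curves.
An isomorphism of graphs then induces an isomorphism of Picard lattices and of
types.
\end{corollary}

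\begin{proof}
The first claim is Lemma~\ref{rational}. By (R2) the cone of curves is
polyhedral. It contains the positive cone, which is round and of dimension
$\ge3$. So its extremal rays have negative square. Thus $\Pic Y$ is the
free abelian group on the vertices modulo the kernel of the pairing. The class
$K_Y$ is recovered by adjunction, and $\Pic M$ is the orthogonal complement of
the $F_j$.
\end{proof}

\subsection{The Du Val part and periods}

Let $G=\Pic^0B$, written multiplicatively. As a group, $G$ is $\bC^*$ if
$E\ne0$ and $(\bR/\bZ)^2$ if $E=0$. It is divisible and has elements of
infinite order. The roots in $R$ have degree zero on every component of $B$.
So restriction to $B$ defines the \emph{period} $[R]\to G$. For any
homomorphism $\phi:[R]\to G$ put
\[
R_\phi=\{\alpha\in R:\ \phi(\alpha)=1\}.
\]

\begin{proposition}\label{period}
For a fixed type, the Du Val parts of marked surfaces are exactly the bases of
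the subsystems $R_\phi$, where $\phi$ runs over all homomorphisms $[R]\to G$.
\end{proposition}

\begin{proof}
1. \emph{If $\phi$ is the period, then $D$ is a basis of $R_\phi$.}
The curves of $D$ are linearly independent and disjoint from $B$, so
$D\subset R_\phi$. For $\alpha\in R_\phi$ there is an exact sequence
\[
0\to\cO_M(K+\alpha)\to\cO_M(\alpha)\to\cO_B\to0 .
\]
Suppose that neither $\alpha$ nor $-\alpha$ is effective. Then $h^0$ and $h^2$
of $K+\alpha$ vanish. So does $h^1$, because $\chi(K+\alpha)=0$. The section
$1$ of $\cO_B$ then lifts, which is a contradiction.

So one of $\pm\alpha$ is effective. It has $L$-degree zero and is therefore
supported on $E$ and $D$. Its part on $E$ is orthogonal to all $E_i$ and
vanishes by negative definiteness. Thus it is a sum of curves of $D$.

2. \emph{Every $R_\phi$ occurs.} If $M$ is $\bF_0$ or $\bF_2$, then
$R=\rA_1$, and these two surfaces give its two subsystems. Otherwise take a
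morphism $M\to T$ as in Lemma~\ref{rational}. A $(-1)$-curve either is a
component of $B$ or meets $B$ transversally in one smooth point. So $B$ stays
nodal and anticanonical under the successive contractions. Each blow-up is
either at a node, and the new curve is added to $B$, or at a smooth point, and
$B$ is replaced by its strict transform.

We can perform the blow-ups at nodes first and obtain a surface $\overline M$
containing $B$. The components of $B$ span $\Pic\overline M\otimes\bQ$. Indeed,
this property survives the blow-up of a node, and it is clear on $\bP^2$. It
holds on $\bF_n$ for $n\ge3$ because every anticanonical curve there contains
the negative section.

Now $M$ is the successive blow-up of $\overline M$ at smooth points
$p_1,\dots,p_l$ of $B$, not necessarily distinct. Let $u_1,\dots,u_l$ be the
total exceptional classes. A class $\alpha=\overline\alpha-\sum c_ju_j$ of
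$[R]$ has period $\overline\alpha|_B\otimes\cO_B(-\sum c_jp_j)$. The map
\[
[R]\to\bZ^l,\qquad\alpha\mapsto(c_j),
\]
is injective, because a class on $\overline M$ orthogonal to all components of
$B$ is zero. Since $G$ is divisible, every homomorphism $[R]\to G$ has the form
$\alpha\mapsto\prod z_j^{-c_j}$ with $z_j\in G$.

Move $p_j$, within its component, to the smooth point $p_j'$ with
$\cO_B(p_j'-p_j)=z_j$. The new blow-up has the same lattice, canonical class and
classes of components of $B$. Its curve $H$ is nef, as its components have
non-negative square. By Lemma~\ref{converse}(1) we get a log del Pezzo surface
of the same type, and its period has been multiplied by $\prod z_j^{-c_j}$.

3. The Weyl group of $R_\phi$ acts on markings and is transitive on the bases
of $R_\phi$. So every basis occurs.
\end{proof}

\section{Classification of types and of root subsystems}\label{sec3}

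\subsection{Rational classes of small degree}

Assume $E\ne0$. Call $x\in\Pic M$ \emph{rational} if $x^2+Kx=-2$. For
$J\subset\{1,\dots,s\}$ put $e_J=\sum_{j\in J}e_j$.

\begin{lemma}\label{classes}\leavevmode
\begin{enumerate}
\item The rational classes with $Hx=0$ and $x^2\ge-2$ are $e_j$ and $e_i-e_j$,
together with $\pm(t-f)$ in model {\rm(c)} for $g=4$, and with $f$, $f-e_j$,
$\pm(f-e_i-e_j)$ in models {\rm(d), (e)}.
\item The rational classes with $Hx=1$ are $h-e_J$ in {\rm(b)}, $t-e_J$ and
$f-e_J$ in {\rm(c)}, and $t+bf-e_J$ with $b\in\bZ$ in {\rm(d)}. There are none
in {\rm(a), (e)}. In {\rm(e)}, the rational classes with $fx=1$ are the
$t+bf-e_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x=y-\sum c_je_j$ with $y\in\Pic X$. Rationality means
\begin{equation}\label{genus}
y^2+K_Xy+2=\sum c_j(c_j-1).
\end{equation}

Let $Hy=0$. In (a) and (b), $y=0$. In (c), $y=b(t-f)$ and $y^2=-(g-2)b^2$. In
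(d) and (e), $y=bf$. The inequality $y^2-\sum c_j^2\ge-2$ and \eqref{genus}
leave the classes in (1).

For (2), we have $y=h$ in (b) and $y=t+bf$ in (d), (e), and the left side of
\eqref{genus} is zero. In (c), $y=bt+(1-b)f$ and the left side is
$-(g-2)b(b-1)\le0$. The right side is non-negative, so both sides vanish.
\end{proof}

\begin{lemma}\label{V}
The set $V$ consists of the following classes:
\begin{enumerate}
\item[(i)] rational $x\in\Pic M$ with $x^2=-1$, $Hx=0$ and all $xE_i\ge0$;
\item[(ii)] rational $x\in\Pic M$ with $x^2=-1$, $Hx=1$ and all $xE_i=0$;
\item[(iii)] the class $f-F_1$, in model {\rm(d)} with $k=2$.
\end{enumerate}
\end{lemma}

\begin{proof}
These classes lie in $V$. Conversely, let $v=x-\sum d_jF_j\in V$ with
$x\in\Pic M$. Then $d_j\ge0$. By Proposition~\ref{var} and the nefness of $H$,
\[
0\le Hx=Lv-1-\sum d_j\le1-\sum d_j .
\]
If all $d_j$ vanish, then $xE=1-Hx$, which gives (i) or (ii). Otherwise
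$v=x-F_j$ with $x$ rational and $Hx=x^2=0$. By Lemma~\ref{classes}, $x=f$ in
model (d) or (e). The inequalities $v\wE_i\ge0$ force $f$ to be positive on two
adjacent components of $E$. This gives (iii).
\end{proof}

\subsection{The fifty types}

A chain with $k\ge2$ is called \emph{standard} if, for some $\ell\in\{h,t,f\}$,
\begin{equation}\label{standard}
\begin{gathered}
E_1=\ell-e_1-e_P,\qquad E_i=e_{i-1}-e_i\quad(1<i<k),\\
E_k=(E_X-\ell)-e_1-\dots-e_{k-2}-e_Q,
\end{gathered}
\end{equation}
where $P\sqcup Q=\{k,\dots,s\}$ and $|P|=\ell^2+2$. We put $P'=P$ if $k\ge3$,
and $P'=P\cup\{1\}$ if $k=2$. We also need three \emph{special} systems of
classes $(E_i)$:
\begin{align*}
N=25:&\quad t,\quad t+4f-e_1-\dots-e_8;\\
N=30:&\quad f-e_1-e_2-e_3,\quad t-f,\quad f-e_4-e_5-e_6;\\
N=44:&\quad t-e_1,\quad e_1-e_2,\quad e_2-e_3,\quad f-e_1-e_2,\quad
t+2f-e_4-\dots-e_8 .
\end{align*}
In these formulas and in the tables, $t^2=-2$ in model (d) and $t^2=-4$ in
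model (e).

\begin{table}[ht]
\caption{The fifty types. An asterisk marks $\delta=0$.}\label{tabtypes}
\small
\begin{tabular}{|L{3.9cm}||l|c|c|L{4.3cm}|}\hline
$N$&model&$g$&$k$&$R$\\\hline
1&$\bP^2$&10&0&$\emptyset$\\
$2^*$&$\bF_0$ or $\bF_2$&9&0&$\rA_1$\\
$3,\dots,10$&blow-up of $\bP^2$&$9,\dots,2$&0&
$\emptyset$, $\rA_1$, $\rA_2\rA_1$, $\rA_4$, $\rD_5$, $\rE_6$, $\rE_7$, $\rE_8$\\\hline
$11^*$, 12, 13, 14, 16, 17, 18&(c)&$10,\dots,4$&1&
$\emptyset$, $\emptyset$, $\rA_1$, $\rA_2$, $\rA_3$, $\rA_4$, $\rA_5\rA_1$\\
$15^*$&(a)&6&1&$\rA_4$\\
19&(b)&3&1&$\rA_7$\\
20&(d)&2&1&$\rD_8$\\\hline
$21^*$&(c), $\ell=f$&7&2&$\rA_2$\\
$35^*$&(c), $\ell=f$&5&4&$\rA_1$\\
22, 28, 34, $40^*$&(c), $\ell=t$&6&$2,\dots,5$&
$\rA_2$, $\rA_1$, $\emptyset$, $\emptyset$\\
23, 29, 36, 41&(c), $\ell=t$&5&$2,\dots,5$&
$\rA_2\rA_1$, $\rA_1$, $\emptyset$, $\emptyset$\\
24, 31, 37, 42&(c), $\ell=t$&4&$2,\dots,5$&
$2\rA_2$, $2\rA_1$, $\rA_1$, $\rA_1$\\
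26, 32, 38, 43, $46^*$&(b), $\ell=h$&3&$2,\dots,6$&
$2\rA_3$, $2\rA_2$, $\rA_2\rA_1$, $\rA_2$, $\rA_2$\\
27, 33, 39, 45, 47, 48, 49, $50^*$&(d), $\ell=t$&2&$2,\dots,9$&
$\rA_7$, $\rA_5\rA_1$, $\rA_4$, $\rA_3$, $\rA_2$, $\rA_1$, $\emptyset$, $\emptyset$\\\hline
$25^*$&(e), special&3&2&$\rA_7$\\
$30^*$&(c), special&4&3&$2\rA_2$\\
$44^*$&(d), special&2&5&$\rA_4$\\\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{The sets $V$.}\label{tabV}
\small
\begin{tabular}{|l||L{11cm}|}\hline
$k=0$&all classes with $v^2=Kv=-1$\\\hline
$k=1$&all $e_j$, and in addition:\\
\quad(b)&all $h-e_i-e_j$\\
\quad(c)&all $f-e_j$; \ $t$ if $g=5$; \ all $t-e_j$ if $g=4$\\
\quad(d)&all $f-e_j$; \ $t+bf-e_J$ with $|J|=2b-1$\\\hline
standard&$e_j$ for $j\ge k-1$, and in addition:\\
\quad(b)&$h-e_i-e_j$ for $i\in P'$, $j\in Q$; \ $h-e_1-e_2$ if $k=3$\\
\quad(c), $\ell=t$&$f-e_j$ for $j\in P'$; \ $t-e_j$ for $j\in Q$ if $g=4$\\
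\quad(d)&$f-e_j$ for $j\in Q\cup\{1\}$; \ $f-F_1$ if $k=2$;\\
&$t+2f-e_J$ for $J\subset Q$, $|J|=3$;\\
&$t+3f-e_1-\dots-e_{k-1}-e_J$ for $J\subset Q$, $|J|=6-k$\\\hline
$N=25$&all $e_j$ and $f-e_j$\\
$N=30$&all $e_j$\\
$N=44$&$e_j$ for $j\ge3$; \ $f-e_j$ for $j\ge4$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{types}
The types, with their invariants and their sets $R$ and $V$, are those of
Tables~\ref{tabtypes} and~\ref{tabV}.
\end{theorem}

\begin{proof}
If $k=0$, then $-K$ is nef and big, and Lemma~\ref{rational} and (R3) give
$N=1,\dots,10$. Smooth del Pezzo surfaces realize these types. From now on
$k\ge1$.

1. \emph{The list is complete.} In models (d) and (e) we may add multiples of
$f$ to $t$. We may also \emph{switch} an index $j$, that is, replace $(t,e_j)$
by $(t-e_j,f-e_j)$. These changes of basis preserve the formulas for $K$, $H$
and $E$, and they can give $t^2$ any value. So for $k=1$ the model and $g$
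determine the type. In model (e), Lemma~\ref{classes} allows us to make
$E_1=t$, and we obtain $N=25$.

There remains a single chain with $k\ge2$. Its ends are classes from
Lemma~\ref{classes}(2), so the model is (b), (c) or (d). Its interior
components are classes of square $-2$ from Lemma~\ref{classes}(1). We normalize
the interior first.

A chain of classes $e_i-e_j$ is a directed path on the set of indices. After
renumbering, and reversing the chain if necessary, it reads
$e_1-e_2,\ e_2-e_3,\dots$.

In (c) with $g=4$, the classes $\pm(t-f)$ are orthogonal to all $e_i-e_j$. If
one of them occurs, then $k=3$. By the symmetry between $t$ and $f$ we may take
$E_2=t-f$. The ends meet $E_2$, so both have the form $f-e_J$. This is $N=30$.

In (d), put $\epsilon_j=e_j-\frac12f$. The classes in question are
$\pm\epsilon_i\pm\epsilon_j$, and a switch changes the sign of $\epsilon_j$.
Up to signed permutations, a chain of them begins with
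$\epsilon_1-\epsilon_2$, $\epsilon_2-\epsilon_3$. A third member is orthogonal
to the first, so it is $\epsilon_3-\epsilon_4$ or $-\epsilon_1-\epsilon_2$. In
the first case, orthogonality to the earlier members forces the continuation
$\epsilon_4-\epsilon_5,\dots$. In the second case there is no fourth member,
because the first and third are congruent modulo $2\epsilon_2$. So the interior
is either $e_1-e_2,\ e_2-e_3,\dots$ or that of $N=44$.

Leave $N=30$ aside, and write $E_1=\ell-e_J$. In (d) we absorb $bf$ into $t$,
so that $\ell=t$. If $k\ge3$, the intersections of $E_1$ with the interior show
that $1\in J$ and that $J$ contains no other index used in the interior. If
$k=2$, we choose an end with $J\ne\emptyset$ and arrange $1\in J$. In (d) we
then switch the other indices of $J$, which gives $E_1=t-e_1$ and $t^2=-2$.
The class $E_k$ is determined by $\sum E_i=E$. We obtain $N=44$ or a standard
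chain.

The set $P$ in \eqref{standard} exists exactly when $0\le\ell^2+2\le s-k+1$.
This means $k\le6$ in (b) and $k\le9$ in (d). In (c) it means $g\le6$ and
$k\le5$ for $\ell=t$, and $k\le9-g$ for $\ell=f$. The case $\ell=f$ reduces to
$\ell=t$ by symmetry if $g=4$, and by reversing the chain if $k\le3$ and
$g\le6$. Only $(g,k)=(7,2)$ and $(5,4)$ are left. This is
Table~\ref{tabtypes}.

2. \emph{All these types exist.} For $k=1$, blow up $s$ points on one of the
following curves: a line or a conic in $\bP^2$, a section of square $6-g$ on
$\bF_{|6-g|}$, or a smooth curve of bidegree $(1,2)$ on $\bF_0$.

For a standard chain take $X=\bP^2$, $\bF_{g-4}$, $\bF_2$ in (b), (c), (d)
respectively. Represent $\ell$ and $\ell'=E_X-\ell$ by smooth rational curves,
which meet once. If $k\ge3$, the first $k-2$ centres are $\ell\cap\ell'$ and
the successive infinitely near points on $\ell'$. The next centre is a general
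point of the last exceptional curve. All other centres are general points of
$\ell$ and $\ell'$, as \eqref{standard} prescribes.

For $N=25$ take two disjoint sections of $\bF_4$, and blow up eight points of
the positive one. For $N=30$ take the negative section of $\bF_2$ and two
fibres, and blow up three general points of each fibre. For $N=44$ take curves
$t$, $f$, $t+2f$ on $\bF_2$. Blow up $t\cap f$, the infinitely near point on
$f$, a general point of the second exceptional curve, and five general points
of $t+2f$.

In every case $-K-E$ is the pull-back of a nef class on $X$, and
Lemma~\ref{converse}(1) applies.

3. \emph{The sets $R$ and $V$.} We select from the lists of
Lemma~\ref{classes}, using Lemma~\ref{V}. Note that $xE=-Kx-Hx$. For $k=1$ the
conditions involving $E$ therefore hold automatically. For a standard chain and
$x=y-\sum c_je_j$ with $xE=0$, orthogonality to all $E_i$ means
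\[
c_1=\dots=c_{k-1},\qquad c_1+\sum_{j\in P}c_j=y\ell .
\]
So $R$ consists of the $e_i-e_j$ with $i,j$ both in $P'$ or both in $Q$. In (d)
one must add $\pm(f-e_1-e_j)$ for all $j\geq2$ if $k=2$, and for $j=2$ if
$k=3$. The same two equations select the classes of kind (ii) in
Table~\ref{tabV}. For kind (i), the inequalities $xE_i\ge0$ exclude exactly
$e_j$ with $j\le k-2$ and $f-e_j$ with $2\le j\le k-1$.

For $N=25$, $30$, $44$, the roots are the $e_i-e_j$ with both indices in
$\{1,\dots,8\}$, in the same triple, and in $\{4,\dots,8\}$ respectively.
There are no classes of kind (ii). For $N=25$ this holds because $H=2f$. For
$N=30$ neither $t$ nor $f$ is orthogonal to $t-f$. For $N=44$ we have
$E_2+E_4=f-2e_2$, which is odd on such a class. The classes of kind (i) are
read from the formulas for the $E_i$.

4. \emph{The invariant $\delta$.} The formulas show that
$K_Y+\sum_{i\in I}\wE_i$ is divisible by $2$ for the following sets $I$: the
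even indices for $N=2,11,40,50$; the odd indices for $N=15,21,30,35,44,46$;
and both indices for $N=25$.

Conversely, divisibility forces every $F_j$ and every $v\in V$ to have odd
degree on $\sum_{i\in I}\wE_i$. This fails if some $v\in V$ is orthogonal to
all $\wE_i$. It also fails for a standard chain with $Q\ne\emptyset$. Indeed,
$e_{k-1}$ and $e_j$ with $j\in Q$ force $k-1,k\in I$, and then the curve joining
$\wE_{k-1}$ to $\wE_k$ has even degree. These two cases cover all unstarred
types except $\bP^2$, where $K=-3h$.
\end{proof}

\subsection{Extremal root subsystems}

\begin{table}[ht]
\caption{The proper extremal subsystems.}\label{tabsub}
\small
\begin{tabular}{|r||c|L{10.5cm}|}\hline
$N$&$R$&subsystems\\\hline
7&$\rD_5$&$\rA_32\rA_1$\\
8&$\rE_6$&$\rA_5\rA_1$, \ $3\rA_2$\\
9&$\rE_7$&$\rA_7$, \ $\rA_5\rA_2$, \ $2\rA_3\rA_1$, \ $\rD_6\rA_1$, \ $\rD_43\rA_1$\\
10&$\rE_8$&$\rA_8$, \ $\rA_7\rA_1$, \ $\rA_5\rA_2\rA_1$, \ $2\rA_4$, \ $\rD_8$,
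\ $\rD_5\rA_3$, \ $\rE_6\rA_2$, \ $\rE_7\rA_1$, \ $\rD_62\rA_1$, \ $2\rD_4$,
\ $2\rA_32\rA_1$, \ $4\rA_2$\\\hline
20&$\rD_8$&$\rD_62\rA_1$, \ $\rD_5\rA_3$, \ $2\rD_4$\\\hline
\end{tabular}
\end{table}

\begin{theorem}\label{extremal}
The subsystems $R_\phi$ of full rank are $R$ itself and those in
Table~\ref{tabsub}. The bases of arbitrary subsystems $R_\phi$ are exactly the
subsets of the bases of these.
\end{theorem}

\begin{proof}
1. \emph{Reduction to full rank.} Suppose that a root $\alpha$ lies outside the
rational span of $R_\phi$. Choose $\lambda:[R]\to\bZ$ which vanishes on
$R_\phi$ but not on $\alpha$. Choose $z\in G$ with
$z^{\lambda(\alpha)}=\phi(\alpha)^{-1}$. Then $R_{\phi z^\lambda}$ has larger
rank, and it meets the span of $R_\phi$ exactly in $R_\phi$. By (R4) and
induction, a basis of $R_\phi$ extends to a basis of some $R_{\phi'}$ of full
rank.

Conversely, let $\Delta$ be a basis of an $R_\phi$ of full rank, and let
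$D\subset\Delta$. The values of $\phi$ have finite order. Choose
$\lambda:[R]\to\bZ$ which is zero on $D$ and positive on $\Delta\setminus D$,
and $z\in G$ of infinite order. Then $D$ is a basis of $R_{\phi z^\lambda}$.

By (R4) and Table~\ref{tabtypes}, it remains to find the $R_\phi$ of full rank
for $N=20$ and $N=7,\dots,10$.

2. \emph{The case $N=20$.} Here $G=\bC^*$ and
$R=\{\pm\epsilon_i\pm\epsilon_j\}$. Extend $\phi$ to $\bigoplus\bZ\epsilon_j$.
Suppose that some value $z=\phi(\epsilon_i)$ differs from $z^{-1}$. Consider
the linear form that equals $\pm1$ on $\epsilon_j$ if
$\phi(\epsilon_j)=z^{\pm1}$, and $0$ otherwise. It vanishes on $R_\phi$, so the
rank is not full. Hence all $\phi(\epsilon_j)=\pm1$, and
$R_\phi=\rD_b\rD_{8-b}$ with $0\le b\le4$. The rank is full exactly when
$b\ne1$. As $\rD_2=2\rA_1$ and $\rD_3=\rA_3$, this is the last row of the
table. Each of these subsystems is unique up to $W$.

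3. \emph{The cases $N=7,\dots,10$.} Here $G\cong(\bR/\bZ)^2$. Let $R'$ be a
subsystem of full rank. If $[R]/[R']$ is generated by two elements, it embeds in
$G$, and then $R'=R\cap[R']$ is some $R_\phi$. The order of this group is
$(\det[R']/\det[R])^{1/2}$. For the systems of Table~\ref{tabsub} the order is
at most $6$ or equal to $9$, except that it is $8$ for
$2\rA_32\rA_1\subset\rE_8$. In that case the group is not killed by $2$.
Otherwise $[R']^*\subset\frac12[\rE_8]$ would have all squares in
$\frac12\bZ$, whereas $[\rA_3]^*$ has a vector of square $-\frac34$. So two
generators always suffice.

For the three systems \eqref{bad}, the group is $(\bZ/2)^3$, $(\bZ/2)^3$ and
$(\bZ/2)^4$. A homomorphism from it to $G$ kills at least one, one and three
non-zero classes respectively. The non-zero discriminant classes of $\rA_1$ and
$\rD_4$ have representatives of square $-\frac12$ and $-1$. So every class of
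$[R']^*/[R']$, apart from a single class for $8\rA_1$, has a representative of
square $>-4$. In a non-zero class of $[R]/[R']$ such a representative is a
root, since $[R]$ is even. Thus any $\phi$ that kills $R'$ kills a further
root, and $R'$ does not occur.
\end{proof}

\subsection{The root invariant}

\begin{lemma}\label{effective}
If $u\in S$ and $(u,u)=-2$, then $u$ or $-u$ is the class of an effective
$\bQ$-divisor on $Y$.
\end{lemma}

\begin{proof}
Write $u=x+\frac12A$ with $x\in\Pic Y$ and $A=\sum_{i\in I}\wE_i$. From
$A^2=-2K_YA$ and Riemann--Roch,
\[
\chi(x)+\chi(x+K_Y+A)=2+u^2=1 .
\]
By Serre duality, one of $x$, $-x-A$, $x+K_Y+A$, $K_Y-x$ is effective. Add
$\frac12A$ in the first two cases. In the last two add
$-K_Y-\frac12A=\frac12(L+\sum_{i\notin I}\wE_i)$, which is $\bQ$-effective.
The result is $\pm u$.
\end{proof}

\begin{theorem}\label{rootinv}
Two surfaces of the same type have isomorphic graphs if and only if their root
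invariants are isomorphic.
\end{theorem}

\begin{proof}
For $r\le2$, only $N=2$ has more than one graph, and the rank of $[D]$
distinguishes its two graphs. Let $r\ge3$. By Corollary~\ref{generate},
isomorphic graphs give isomorphic root invariants.

For the converse, take a surface $Y_0$ of the same type with empty Du Val
part. It exists by Proposition~\ref{period} and Theorem~\ref{extremal}.
Identify all lattices by markings, and let $D,D'\subset R$ be the two Du Val
parts. We are given isometries $\psi:S\to S$ and $\eta:[D]\to[D']$ with
\begin{equation}\label{congruence}
\tfrac12(\psi\alpha-\eta\alpha)\in S\qquad\text{for all }\alpha\in[D].
\end{equation}

1. \emph{We may assume that $\psi$ preserves the ample cone of $Y_0$.}
Put $\Pi=\{\frac12\wE_i\}\cup\{F_j\}\cup V$. Every $u\in\Pi$ has $(u,u)=-2$.
By Proposition~\ref{var} and Corollary~\ref{generate}, the facets of the ample
cone correspond to the elements of $\Pi$. By Lemma~\ref{effective}, this cone
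meets no mirror $u^\perp$ with $u\in S$, $(u,u)=-2$. So it is a chamber for the
group generated by the reflections $x\mapsto x+(x,u)u$. These reflections and
$-1$ act transitively on the chambers, and they fix the $2$-torsion of $S^*/S$.
We can therefore change $\psi$, keeping \eqref{congruence}, so that
$\psi(\Pi)=\Pi$.

2. \emph{Then $\psi$ permutes the classes $\frac12\wE_i$.}
Join $u,u'\in\Pi$ when $(u,u')$ is odd. Each chain of $E$ gives a tree with at
least one edge. It consists of the corresponding curves of $\Log$ and of the
elements of $V$ that meet them, which are leaves. All other vertices are
isolated. Every edge joins some $\frac12\wE_i$ to a $(-1)$-curve, and
$(-1)$-curves have valence $\le2$.

Suppose that $\psi$ sends one $\frac12\wE_i$ to a $(-1)$-curve. Then it does so
for all $\frac12\wE_i$ in that tree, and these have valence $\le2$. This
excludes $N=25$. So there is only one tree, and it has equally many vertices of
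the two kinds. Thus exactly one element of $V$ meets the chain, and it does so
at an end. If $k\ge3$ and $N\ne30$, some $e_j\in V$ meets an interior
component, which is a contradiction. In the other cases all $e_j$ lie in $V$,
so $s=1$ and $N=12$. There $\Pi=\{\frac12E,\,e_1,\,f-e_1\}$, and $\psi$ would
exchange the first two elements and fix the third. But $f-e_1$ is orthogonal to
$E$ and not to $e_1$.

So $\psi$ is an automorphism of $\Gamma(Y_0)$. By Corollary~\ref{generate} it
preserves $\Log$, $R$ and $V$.

3. \emph{We have $\psi[D]=[D']$.} For $\alpha\in D$, both $\psi\alpha$ and
$\eta\alpha$ lie in $R$. Let $c$ be their intersection number, and put
$u=\frac12(\psi\alpha-\eta\alpha)\in S$. Then $(u,u)=-2-c$ is even. If $c=0$,
then $u$ or $-u$ is $\bQ$-effective on $Y_0$. Since $Lu=0$, it is supported on
$\Log$. It is also orthogonal to $\Log$, so it vanishes, which is absurd.
Hence $c=\pm2$ and $\psi\alpha=\pm\eta\alpha$.

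Thus $\psi(D)$ and $D'$ are two bases of one root system. After composing
$\psi$ with an element of $W$ we have $\psi(D)=D'$. By Proposition~\ref{var},
$\psi$ is an isomorphism of the two graphs.
\end{proof}

\section{The classification and its first applications}\label{sec4}

\subsection{Proof of the Classification Theorem}

(A) By Theorem~\ref{smooth}, right resolutions are exactly the right DPN
surfaces of elliptic type. By Proposition~\ref{var}, the morphism $Y\to Z$
contracts exactly $\Log$ and $D$, and these depend only on $Y$.

(B) This is Theorem~\ref{types}. In Table~\ref{tabtypes} the values of $(k,g)$
coincide only for the pairs of types $(2,3)$, $(15,16)$, $(25,26)$, $(30,31)$,
$(35,36)$ and $(44,45)$. Each pair is separated by $\delta$.

(C) The Du Val parts are given by Proposition~\ref{period} and
Theorem~\ref{extremal}, and the vertices by Proposition~\ref{var}. Up to $W$
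there are $50+1+2+5+12+3=73$ extremal sets. Their graphs are distinct, because
the graph determines the type and the Dynkin diagram of $\Delta$. For $r\ge3$
this is Corollary~\ref{generate}. For $r\le2$ the extremal graphs are the empty
graph and single vertices of square $-1$, $-2$, $-4$. Finally, every
$W_\Delta$-orbit in $V$ contains a vector that is non-negative on $\Delta$.
Hence $V=W_\Delta(\Var\Gamma_\Delta)$.

(D) This follows from (B) and Theorem~\ref{rootinv}.

(E) If $r=2$, both surfaces are the same $\bF_n$. Let $r\ge3$. By
Corollary~\ref{generate}, the given curves span a unimodular sublattice of rank
$r$ in $\Pic Y'$. So they define an isometry $\Pic Y\cong\Pic Y'$, which
respects canonical classes by adjunction. The image $L'$ of $L$ is a
non-negative combination of the given curves and is non-negative on each of
them. Hence $L'$ is nef and big. Lemma~\ref{converse}(2) and
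Theorem~\ref{smooth} show that $Y'$ is a right DPN surface of elliptic type.
Any other irreducible curve on $Y'$ is non-negative on the given ones. It
corresponds to a nef class on $Y$, so its square is non-negative. \qed

\subsection{An example: the extremal graph for $N=47$}\label{example}

Here the model is (d), $k=6$ and $Q=\{6,7,8\}$. Take
$\Delta=\{e_6-e_7,\,e_7-e_8\}$. The classes of Table~\ref{tabV} that are
non-negative on $\Delta$ are
\[
e_5,\quad e_8,\quad f-e_1,\quad f-e_6,\quad
v=t+2f-e_6-e_7-e_8,\quad v'=t+3f-e_1-\dots-e_5 .
\]
The eleven curves of $\Log$, followed by $e_8$, $e_7-e_8$, $e_6-e_7$ and
$f-e_6$, form a cycle. The curve $f-e_1$ meets $\wE_2$, and $e_5$ meets
$\wE_5$. The curve $v$ meets $e_8$ and $f-e_1$, the curve $v'$ meets $e_5$ and
$f-e_6$, and $vv'=3$. There are no other edges among these $19$ vertices.

\subsection{Surfaces without Du Val singularities}

\begin{corollary}
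For each of the $50$ main invariants, the right resolutions with $D=\emptyset$
form one irreducible family, and they have $\Var=V$.
\end{corollary}

\begin{proof}
For $k=0$ these are the smooth del Pezzo surfaces. Let $k\ge1$. By
Proposition~\ref{var}, the classes $e_j\in V$ are $(-1)$-curves. Contract them.
Then contract the components of $E$ of class $e_{i-1}-e_i$, in decreasing order
of $i$. We arrive at $\bP^2$ or $\bF_n$. If $n\ge2$, the negative section is the
image of a component of $E$, because $D=\emptyset$. Otherwise $n$ is determined
by the parity of the lattice. So the type determines this surface and the
linear systems in which the images of the $E_i$ move. Each centre of blow-up is
either a prescribed node or a point varying on a prescribed curve. These data
form an irreducible variety.
\end{proof}

\end{document}
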